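\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\title[Subexponential bounds for Frobenius subalgebras]
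{Subexponential bounds for Frobenius subalgebras without unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius subalgebra; positive tensor category; exchange relation;
polynomial method; Natarajan dimension; left coideal subalgebra}
\subjclass[2020]{Primary 18M05; Secondary 05D05, 16T05, 46L37}

\begin{document}
\begin{abstract}
We prove that a connected Frobenius algebra $X$ in a positive tensor
category has at most $(r+1)^{3r^{1/3}+6}$ Frobenius subalgebras, where
$r<\dim\End(X)$ is the exponent in the bound $2^r$ of
Azzouz--Ghosh--Palcoux.  For connected algebras, this answers their
question whether a subexponential bound holds.  The category need not be
unitary, finite, or semisimple.  In particular, a complex semisimple Hopf
algebra of dimension $N$ has at most $N^{3N^{1/3}+6}$ left coideal
subalgebras.  Positivity can be traded for semisimplicity.  In any
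semisimple tensor category, in any characteristic, a connected Frobenius
algebra has at most $(D+1)^{(2\nu+1)\log_2D}$ separable Frobenius
subalgebras, where $D=\dim\End(X)$ and $\nu\leq\sqrt D$ is the largest
multiplicity in $X$.  For bounded $\nu$ this is quasi-polynomial, with an
exponent of optimal order.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible subfactor of finite index has finitely many intermediate
subfactors, by Watatani \cite{Watatani}.  A complex semisimple Hopf algebra
has finitely many coideal subalgebras, by Etingof--Walton \cite{EW}.
Ghosh--Palcoux \cite{GP} placed both statements in one setting, that of the
Frobenius subalgebras of a connected Frobenius algebra $X$ in a tensor
category.

Explicit estimates for subfactors were given by Longo \cite{Longo} and by
Bakshi--Das--Liu--Ren \cite{BDLR}.  In the categorical setting,
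Azzouz--Ghosh--Palcoux \cite[Theorem~8.9]{AGP} combined local rigidity with
B\'ezout's inequality.  They showed that the number $N_F(X)$ of separable
Frobenius subalgebras satisfies
\[
 N_F(X)\leq2^{r_X},\qquad
 r_X:=\dim\{h\in\End(X):h^*=h,\ h\circ e=0\}<\dim\End(X).
\]
None of these general bounds is better than exponential, whereas a finite
group has only quasi-polynomially many subgroups.  Question~2 of
\cite[\S12.6]{AGP} asks whether, in positive tensor categories, the base
$2$ can be lowered, or the bound can even be made subexponential.

This paper gives the stronger answer for connected algebras.  Positivity
only says that objects have positive dimension.  It supplies no Hilbert
space structure on morphisms, so the idempotents attached to subalgebras
cannot be treated as orthogonal projections.  We work with the ranks of
idempotents instead.

\begin{theorem}[Positive tensor categories]\label{thm:intro-positive}
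Let $X$ be a connected Frobenius algebra in a positive tensor category,
and put $r=r_X$.  The number of Frobenius subalgebras of $X$ is at most
\[
 (r+1)^{3r^{1/3}+6}.
\]
This is proved in Theorem~\ref{thm:positive}.
\end{theorem}

Our second result needs no pivotal structure and no restriction on the
characteristic.  It shows that only large multiplicities can obstruct a
quasi-polynomial bound.

\begin{theorem}[Semisimple tensor categories]\label{thm:intro-semisimple}
Let $X$ be a connected Frobenius algebra in a semisimple tensor category
over an algebraically closed field.  Put $D=\dim\End(X)$, and let $\nu$ be
the largest multiplicity of a simple object in $X$.  Then
\[
 N_F(X)\leq(D+1)^{(2\nu+1)\log_2D}\leq(D+1)^{(2\sqrt D+1)\log_2D}.
\]
This is proved in Theorem~\ref{thm:semisimple}.
\end{theorem}

The first theorem applies to the regular comodule of a semisimple Hopf
algebra, without any $*$-structure.  The previous bound was $2^{N-1}$
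\cite[Corollary~9.5]{AGP}.

\begin{corollary}[Semisimple Hopf algebras]\label{cor:intro-hopf}
Every semisimple Hopf algebra of dimension $N$ over $\CC$ has at most
$N^{3N^{1/3}+6}$ left coideal subalgebras
\textup{(Corollary~\ref{cor:hopf})}.
\end{corollary}

Both proofs start from an observation of Landau \cite{Landau}: the
convolution of the idempotents $b_Q$ and $b_P$ of two subalgebras is a
multiple of an idempotent with image $QP$.  This convolution is linear in
$b_Q$.  Hence the length of $QP$ as a right $P$-module, which is an
integer, is a ratio of two linear functions of $b_Q$.  We show that this
length is at most $d(QP)/d(P)$, where $d$ denotes the dimension.  A
polynomial of degree $k$ can therefore vanish at every $Q$ with length
between $2$ and $k+1$, and be at most $1/k!$ whenever the length is larger.
A rank estimate then gives Theorem~\ref{thm:intro-positive}.  This step
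combines two classical tools: the polynomial method for sets with few
distances \cite{DGS,FW}, and the rank bound for perturbations of the
identity matrix \cite{Alon}.

For Theorem~\ref{thm:intro-semisimple}, we record a subalgebra by its
multiplicity spaces.  A determinant limits the number of values of each
coordinate.  The exchange relations show that at most $\log_2D$
coordinates can vary independently, and Natarajan's form of the
Sauer--Shelah lemma \cite{Natarajan,HL} completes the count.  The
independence bound is modelled on the familiar fact that the ordered
subproducts of an irredundant set of group elements are distinct.

We do not reach, for arbitrary multiplicities, the quasi-polynomial order
known for groups \cite{PS}.  We also do not treat nonconnected algebras;
for them Theorem~\ref{thm:intro-positive} is false as stated
(Example~\ref{ex:bell}).

\S\ref{sec:setting} sets up the notation, and \S\ref{sec:convolution}
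contains the convolution identities.  \S\ref{sec:tools} collects three
counting lemmas.  The main theorems are proved in
\S\S\ref{sec:positive}--\ref{sec:semisimple}.  Applications are given in
\S\ref{sec:applications}, and \S\ref{sec:scope} discusses sharpness and
open questions.

\section{Setting and terminology}\label{sec:setting}

\subsection{Categorical conventions}

Let $\C$ be a tensor category in the sense of \cite{EGNO}, over an
algebraically closed field $\kk$.  Thus $\C$ is abelian and rigid, its
morphism spaces are finite-dimensional, and $\End(\one)=\kk$.  We omit
associators and often write composition by juxtaposition.

The category is \emph{positive} if $\kk=\CC$ and it has a pivotal structure
for which every nonzero object $Y$ has dimension $d(Y)>0$.  We write $\tr$
for the pivotal trace that closes strands on the right.  An idempotent with
image $Y$ then has trace $d(Y)$.

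Throughout, $(X,m,e,\delta,\epsilon)$ is a Frobenius algebra in $\C$ which
is \emph{connected}, meaning that $\Hom(\one,X)=\kk e\neq0$.  Put
\[
 \ev:=\epsilon m,\qquad\coev:=\delta e,\qquad
 A:=\End(X),\qquad D:=\dim_\kk A.
\]
The morphisms $\ev$ and $\coev$ make $X$ self-dual.  The dual $h^*$ of
$h\in A$ is defined by $\ev(\id\otimes h)=\ev(h^*\otimes\id)$, and $r=r_X$
is as in the introduction.  A right $X$-module endomorphism of $X$ is
determined by its value on $e$, so it is a scalar.

\subsection{Frobenius subalgebras}

A \emph{Frobenius subalgebra} is a Frobenius algebra $P$ with a unital
algebra monomorphism $i_P:P\to X$ such that $i_P^*i_P=\id_P$ and
$i_P^{**}=i_P$.  Up to equivalence over $X$, it is determined by its
underlying subobject \cite[Lemma~8.1]{AGP}, and we identify the two.  Each
such $P$ is connected.

By the exchange theorem of Ghosh--Palcoux, as stated in
\cite[Theorem~8.4]{AGP}, the idempotent $b=b_P:=i_Pi_P^*$ satisfies
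$b^*=b$, $be=e$, and
\begin{equation}\label{eq:exchange}
 b\,m(b\otimes\id)=m(b\otimes b)=b\,m(\id\otimes b).
\end{equation}
In other words, $b_P$ is a $P$--$P$-bimodule projection of $X$ onto $P$.
The pairing of $P$ is the restriction of $\ev$.  Since $b^*=b$, it follows
that
\begin{equation}\label{eq:coev}
 (i_P\otimes i_P)\coev_P=(b\otimes b)\coev=(b\otimes\id)\coev.
\end{equation}

We call $P$ \emph{separable} if $m_P$ has a bimodule section.  Let $\F(X)$
be the set of separable Frobenius subalgebras, ordered by inclusion.  It is
finite by \cite[Theorem~8.9]{AGP}, and $N_F(X)=|\F(X)|$.  Every $b_P$
differs from $\id$ by an element of the space defining $r$.  Hence all the
$b_P$ lie in one subspace
\begin{equation}\label{eq:span}
 V\subseteq A,\qquad\dim V=r+1\leq D.
\end{equation}

\section{Convolution and products of subalgebras}\label{sec:convolution}

The \emph{convolution} on $A$ is $x*y:=m(x\otimes y)\delta$.  It is
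associative, with unit $e\epsilon$.  Connectedness defines two linear forms
$\gamma$ and $\tau$ on $A$ by
\[
 x\circ e=\gamma(x)\,e,\qquad\tau(x):=\gamma(x*\id).
\]
Applying $\epsilon$ to the second definition gives
\begin{equation}\label{eq:tau}
 (\epsilon e)\,\tau(x)=\ev(x\otimes\id)\coev.
\end{equation}

\begin{lemma}[Convolution identities]\label{lem:convolution}
Let $P$ be a Frobenius subalgebra of $X$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For $x,y\in A$ we have $x*\id=\tau(x)\id$ and
 $\tau(x*y)=\tau(x)\tau(y)$.  Also $\tau(e\epsilon)=1$.
 \item For every $y\in A$, the morphism $y*b_P$ is right $P$-linear, and it
 acts on $P$ as the scalar $\gamma(y*b_P)$.
 \item If $y_1,\ldots,y_s\in A$ and $b_Py_a=y_a$ for all $a\neq j$, then
 \[
  b_P\circ(y_1*\cdots*y_s)=y_1*\cdots*(b_Py_j)*\cdots*y_s.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
The morphisms $m$ and $\delta$ are $X$--$X$-bimodule maps.  So $x*\id$ is
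right $X$-linear, and it equals $\tau(x)\id$.  Associativity gives
$(x*y)*\id=\tau(y)\,x*\id$, and $(e\epsilon)*\id=\id$.  This proves (i).

In the same way $y*b_P$ is right $P$-linear.  Its restriction to $P$ is
therefore determined by its value on $e$, which proves (ii).

For (iii), write the convolution as $y_1\otimes\cdots\otimes y_s$, preceded
by the iterated comultiplication and followed by the iterated
multiplication.  Every factor but the $j$-th lands in $P$, and $b_P$ is a
$P$--$P$-bimodule map.
\end{proof}

Define $c_P\in\kk$ by $m_P\coev_P=c_Pe_P$.  By \eqref{eq:coev},
\begin{equation}\label{eq:cP}
 c_P=\gamma(b_P*b_P)=\tau(b_P).
\end{equation}

\begin{lemma}[Separability]\label{lem:separable}
A Frobenius subalgebra $P$ is separable if and only if $c_P\neq0$.
\end{lemma}

\begin{proof}
The right $P$-linear map $m_P\delta_P$ equals $c_P\id_P$.  If $c_P\neq0$,
then $c_P^{-1}\delta_P$ is a bimodule section of $m_P$.

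Conversely, let $s$ be a bimodule section.  The map
$(\epsilon_P\otimes\id)s$ is right $P$-linear, so it equals $a\id_P$ for a
scalar $a$.  By left linearity of $s$, it also equals
$(\ev_P\otimes\id)(\id\otimes se_P)$.  The zig-zag identities give
$se_P=a\coev_P$, and applying $m_P$ gives $ac_P=1$.
\end{proof}

For Frobenius subalgebras $Q$ and $P$, let $QP\subseteq X$ be the image of
$m(i_Q\otimes i_P)$.  It is a right $P$-submodule containing $Q$ and $P$.
The next lemma is Landau's identity \cite{Landau}; see also \cite[\S2]{BDLR}
for subfactors and \cite[\S12.1]{AGP} for the monoidal version of
Ghosh--Palcoux.  We include a proof in the form we need.

\begin{lemma}[Landau's identity]\label{lem:landau}
Put $z=b_Q*b_P$ and $g=\gamma(z)$.  The image of $z$ lies in $QP$, and $z$
acts on $QP$ as the scalar $g$.  Consequently $z^2=gz$, and if $g\neq0$,
then $g^{-1}z$ is an idempotent with image $QP$.
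\end{lemma}

\begin{proof}
By definition, $z$ factors through
$\mu:=m(i_Q\otimes i_P):Q\otimes P\to X$.  Both $z$ and $\mu$ are
$Q$--$P$-bimodule maps.  A bimodule map out of the free bimodule
$Q\otimes P$ is determined by its value on $e_Q\otimes e_P$.  The maps
$z\mu$ and $g\mu$ both take the value $ge$ there, so they are equal.
\end{proof}

\section{Rank and shattering}\label{sec:tools}

The three lemmas in this section are standard.

\begin{lemma}[Polynomial rank]\label{lem:poly-rank}
Let $y_1,\ldots,y_n$ lie in a vector space of dimension $r+1$, and let
$p_1,\ldots,p_n$ be homogeneous polynomials of degree $k$ on that space.
The matrix $(p_a(y_c))_{a,c}$ has rank at most $\binom{r+k}{k}$.
\end{lemma}

\begin{proof}
The space of such polynomials has dimension $\binom{r+k}{k}$.
\end{proof}

\begin{lemma}[Perturbed identity matrices; cf.\ \cite{Alon}]
\label{lem:perturbed}
Let $M$ be a complex $n\times n$ matrix of rank at most $R$.  Suppose that
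its diagonal entries are $1$ and its other entries have modulus at most
$\eta$.  If $2R\eta^2\leq1$, then $n\leq2R$.
\end{lemma}

\begin{proof}
At most $R$ eigenvalues $\lambda_j$ of $M$ are nonzero.  The inequalities
of Cauchy--Schwarz and Schur give
\[
 n^2=\Bigl|\sum_j\lambda_j\Bigr|^2\leq R\sum_j|\lambda_j|^2
 \leq R\sum_{a,c}|M_{ac}|^2\leq Rn+R\eta^2n^2\leq Rn+\tfrac12n^2.
 \qedhere
\]
\end{proof}

Let $\mathcal F\subseteq\Sigma_1\times\cdots\times\Sigma_h$ be a set of
words.  We say that $\mathcal F$ \emph{contains a $k$-cube} if there are
$k$ distinct coordinates, and two distinct letters for each of them, such
that all $2^k$ combinations of these letters occur as restrictions of words
in $\mathcal F$.

\begin{lemma}[Natarajan; see \cite{Natarajan,HL}]\label{lem:natarajan}
If $|\Sigma_i|\leq q$ for all $i$ and $\mathcal F$ contains no
$(k+1)$-cube, then $|\mathcal F|\leq\bigl(1+h\binom q2\bigr)^k$.
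\end{lemma}

\begin{proof}
If $h=0$ or $k=0$, then $|\mathcal F|\leq1$.  Otherwise we use induction on
$h$.  Let $\mathcal F'$ be obtained by deleting the last coordinate.  For
distinct $u,v\in\Sigma_h$, let $\mathcal F_{uv}\subseteq\mathcal F'$ consist
of the words that extend by both $u$ and $v$.  It contains no $k$-cube.  A
word with $a$ extensions lies in $\binom a2$ of these sets, and
$a\leq1+\binom a2$.  With $c=\binom q2$, we obtain
\[
 |\mathcal F|\leq|\mathcal F'|+\sum_{\{u,v\}}|\mathcal F_{uv}|
 \leq(1+(h-1)c)^k+c\,(1+(h-1)c)^{k-1}\leq(1+hc)^k.\qedhere
\]
\end{proof}

\section{Positive tensor categories}\label{sec:positive}

In this section $\C$ is positive.  The proof of \cite[Lemma~9.2]{AGP} shows
that, for a connected Frobenius algebra of nonzero dimension, the Frobenius
self-duality identifies the pivotal isomorphism with the identity.  Thus
\[
 \tr(x)=\ev(x\otimes\id)\coev\qquad(x\in A).
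\]
Taking $x=\id$ in \eqref{eq:tau} shows that $\epsilon e\neq0$.  Rescaling
$\delta$ and $\epsilon$ by inverse scalars changes neither the involution
$h\mapsto h^*$ nor the idempotents $b_P$.  So we may assume
$\epsilon e=1$, and then
\begin{equation}\label{eq:trace}
 \tau=\tr,\qquad c_P=d(P)>0.
\end{equation}
In particular, every Frobenius subalgebra is separable.

\subsection{An integer attached to two subalgebras}

\begin{lemma}[Module summands are large]\label{lem:summand}
Let $P\in\F(X)$, and let $f\in A$ be a nonzero right $P$-linear idempotent.
Then $\tr(f)\geq d(P)$.
\end{lemma}

\begin{proof}
Split $f=jq$, with $q:X\to M$ and $j:M\to X$ maps of right $P$-modules and
$qj=\id_M$.  Let $\rho:M\otimes P\to M$ and $\lambda:P\otimes X\to X$ be the
actions.  Since $d(P)^{-1}\delta_P$ is a bimodule section of $m_P$, the
morphism
\[
 \Pi:=d(P)^{-1}(\rho\otimes\lambda)(\id_M\otimes\coev_P\otimes\id_X)
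 \in\End(M\otimes X)
\]
is idempotent; its image is $M\otimes_PX$.

We first compute its trace.  Closing the $X$-strand of $\lambda$ on the
right gives a morphism $\theta:P\to\one$ with $\theta e_P=d(X)$.  As $P$ is
self-dual and connected, $\Hom(P,\one)=\CC\epsilon_P$.  Since
$\epsilon_Pe_P=1$, we get $\theta=d(X)\epsilon_P$.  Now
$(\id\otimes\epsilon_P)\coev_P=e_P$, so the partial trace of $\Pi$ over $X$
is $d(P)^{-1}d(X)\id_M$.  Therefore
\[
 \tr(\Pi)=d(M)\,d(X)/d(P).
\]

Next put $u=m(j\otimes\id):M\otimes X\to X$ and
$w=(q\otimes\id)\delta:X\to M\otimes X$.  Associativity and
$m_P\coev_P=d(P)e_P$ give $u\Pi=u$.  By Lemma~\ref{lem:convolution}(i),
\[
 u\Pi w=uw=f*\id=d(M)\id_X,
\]
and $d(M)\neq0$.  Hence $X$ is a direct summand of the image of $\Pi$.
Positivity gives $d(X)\leq\tr(\Pi)$, that is, $d(P)\leq d(M)=\tr(f)$.
\end{proof}

Let $B_P\subseteq A$ be the algebra of right $P$-linear endomorphisms of
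$X$.  Let $\chi_P:B_P\to\CC$ be the sum of the characters of the simple
$B_P$-modules, one from each isomorphism class.  A primitive idempotent has
rank one on one of these modules and vanishes on the others.  So $\chi_P$
takes the value $1$ on every primitive idempotent.

\begin{proposition}[Length and relative dimension]\label{prop:length}
Let $P,Q\in\F(X)$, and put $t=d(QP)/d(P)$.  There is an integer $\ell$ with
$1\leq\ell\leq t$ such that
\[
 \gamma(b_Q*b_P)=\frac{d(Q)}{t},\qquad
 \chi_P(b_Q*b_P)=\frac{d(Q)}{t}\,\ell.
\]
If $Q\subseteq P$, then $\ell=t=1$.  Otherwise $\ell\geq2$.
\end{proposition}

\begin{proof}
Put $z=b_Q*b_P$ and $g=\gamma(z)$.  By Lemma~\ref{lem:convolution}(i) and
\eqref{eq:trace},
\[
 \tr(z)=d(Q)d(P)\neq0.
\]
A morphism of square zero has trace zero, as one sees by factoring it
through its image and using cyclicity.  So Lemma~\ref{lem:landau} forces
$g\neq0$.  Then $E=g^{-1}z\in B_P$ is an idempotent with image $QP$.
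Taking traces gives $g\,d(QP)=d(Q)d(P)$, which is the first formula.

Write $E$ as a sum of $\ell$ orthogonal primitive idempotents of $B_P$.
Then $\chi_P(E)=\ell$, which is the second formula.
Lemma~\ref{lem:summand} gives $d(QP)=\tr(E)\geq\ell\,d(P)$, so
$\ell\leq t$.

If $Q\subseteq P$, then $QP=P$, so $t=1$ and hence $\ell=1$.  If $\ell=1$,
then $QP$ is an indecomposable right $P$-module.  The map $b_P$ exhibits
$P$ as a direct summand of it, so $QP=P$ and $Q\subseteq P$.
\end{proof}

\subsection{The effective bound}

\begin{proposition}[Antichains]\label{prop:antichain}
Let $k\geq1$ satisfy $2\binom{r+k}{k}\leq(k!)^2$.  Then every antichain in
$\F(X)$ has at most $2\binom{r+k}{k}$ elements.
\end{proposition}

\begin{proof}
For $P$ in the antichain and $y\in V$, put
\[
 p_P(y):=\prod_{j=2}^{k+1}
 \frac{j\,\gamma(y*b_P)-\chi_P(y*b_P)}{j-1}.
\]
This is defined because $y*b_P\in B_P$, by
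Lemma~\ref{lem:convolution}(ii).  It is a product of $k$ linear forms in
$y$.  By Lemma~\ref{lem:poly-rank}, the matrix
$M_{PQ}:=p_P\bigl(b_Q/d(Q)\bigr)$ has rank at most $\binom{r+k}{k}$.

Let $t$ and $\ell$ be attached to $(P,Q)$ as in
Proposition~\ref{prop:length}.  Then
\[
 M_{PQ}=t^{-k}\prod_{j=2}^{k+1}\frac{j-\ell}{j-1}.
\]
For $Q=P$ this is $1$.  For $Q\neq P$ we have $Q\not\subseteq P$, so
$\ell\geq2$.  If $\ell\leq k+1$, then $M_{PQ}=0$.  If $\ell\geq k+2$, then
\[
 |M_{PQ}|=\frac{(\ell-2)(\ell-3)\cdots(\ell-k-1)}{k!\;t^k}\leq\frac1{k!},
\]
because $\ell\leq t$.  Now apply Lemma~\ref{lem:perturbed} with
$\eta=1/k!$.
\end{proof}

\begin{theorem}[Positive tensor categories]\label{thm:positive}
A connected Frobenius algebra $X$ in a positive tensor category has at most
$(r+1)^{3r^{1/3}+6}$ Frobenius subalgebras, where $r=r_X$.
\end{theorem}

\begin{proof}
If $r=0$, then every $b_P$ equals $\id$.  So let $r\geq1$, and put
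$s=r^{1/3}$ and $k=\lceil3s\rceil+3$.  The function $x^3-21x$ increases for
$x\geq3$, so
\[
 k^3-21k\geq27s^3+81s^2+18s-36\geq21r.
\]
Thus $k^3/21\geq r+k$.  Since $k!\geq2k^k\exp(-k)$ and $\exp(3)<21$,
\[
 (k!)^3\geq2(k^3/21)^k\geq2(r+k)^k\geq2\,k!\binom{r+k}{k}.
\]
By Proposition~\ref{prop:antichain}, every antichain has at most
$2\binom{r+k}{k}\leq2(r+1)^k$ elements.

The idempotents of a strictly increasing chain of subalgebras are linearly
independent, because each has an image not contained in those of its
predecessors.  By \eqref{eq:span}, a chain has at most $r+1$ elements.
Grouping subalgebras by their height partitions $\F(X)$ into at most $r+1$
antichains.  Hence
\[
 N_F(X)\leq2(r+1)^{k+1}\leq(r+1)^{k+2},
\]
and $k+2\leq3s+6$.
\end{proof}

\section{Semisimple tensor categories}\label{sec:semisimple}

In this section $\C$ is semisimple, and $\kk$ has arbitrary characteristic.
Write
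\[
 X\cong\bigoplus_{i=1}^hS_i^{\oplus n_i},\qquad
 W_i:=\Hom(S_i,X),\qquad\nu:=\max_in_i,
\]
where the $S_i$ are pairwise nonisomorphic simple objects and $n_i\geq1$.
Then $D=\sum_in_i^2$, so $h\leq D$ and $\nu\leq\sqrt D$.  The algebra $A$
acts on each $W_i$ by composition.

For $P\in\F(X)$, put $W_i(P):=b_PW_i$, the space of maps $S_i\to X$ that
land in $P$.  These subspaces determine $P$.  We therefore regard $\F(X)$
as a set of words in $\Sigma_1\times\cdots\times\Sigma_h$, where
\[
 \Sigma_i:=\{W_i(P):P\in\F(X)\}.
\]

\subsection{The values of one coordinate}

\begin{proposition}[Few multiplicity spaces]\label{prop:alphabet}
For every $i$, we have $|\Sigma_i|\leq\binom{r+n_i+1}{n_i}\leq(D+1)^{n_i}$.
\end{proposition}

\begin{proof}
Fix $k$ with $0\leq k\leq n_i$.  For each member of $\Sigma_i$ of
codimension $k$ in $W_i$, choose one subalgebra realizing it.  Let $P$ be
one of these subalgebras, and let $y\in V$.  By
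Lemma~\ref{lem:convolution}(ii), $y*b_P$ preserves $W_i(P)$, so it acts on
the $k$-dimensional space $W_i/W_i(P)$.  Put
\[
 p_P(y):=\det\bigl(\gamma(y*b_P)\id-y*b_P\;\big|\;W_i/W_i(P)\bigr).
\]
This is a homogeneous polynomial of degree $k$ in $y$.

The morphism $b_P*b_P$ lands in $P$, so it acts by zero on the quotient.
Hence $p_P(b_P)=c_P^k$, which is nonzero by \eqref{eq:cP} and
Lemma~\ref{lem:separable}.

Let $Q\neq P$ be another chosen subalgebra.  The subspaces $W_i(Q)$ and
$W_i(P)$ are distinct and have the same dimension, so there is
$v\in W_i(Q)\setminus W_i(P)$.  Since $Q\subseteq QP$,
Lemma~\ref{lem:landau} gives
\[
 (b_Q*b_P)\,v=\gamma(b_Q*b_P)\,v.
\]
The class of $v$ is thus a nonzero kernel vector of the operator whose
determinant is $p_P(b_Q)$.  So $p_P(b_Q)=0$.

The matrix $(p_P(b_Q))$ is therefore diagonal and invertible.  By
Lemma~\ref{lem:poly-rank}, it has at most $\binom{r+k}{k}$ rows.  Summing
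over $k$ gives $\binom{r+n_i+1}{n_i}\leq(r+2)^{n_i}$, and $r+2\leq D+1$.
\end{proof}

\subsection{Independent coordinates}

\begin{lemma}[Representing linear forms]\label{lem:forms}
Every linear form on $W_i$ has the form $v\mapsto\tau(v\phi)$ for some
$\phi:X\to S_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau},
\[
 (\epsilon e)\,\tau(xy)=
 \bigl[\ev(x\otimes\id)\bigr]\circ\bigl[(y\otimes\id)\coev\bigr].
\]
As $x$ and $y$ range over $A$, the two brackets range bijectively over
$\Hom(X\otimes X,\one)$ and $\Hom(\one,X\otimes X)$.  By semisimplicity,
composition pairs these spaces perfectly.  Hence $(x,y)\mapsto\tau(xy)$ is
nondegenerate.

Given $0\neq v\in W_i$, choose $\phi_0$ with $\phi_0v=\id$, and then $y$
with $\tau(v\phi_0y)\neq0$.  So no nonzero vector is annihilated by all the
forms $v\mapsto\tau(v\phi)$.  These forms constitute a subspace of $W_i^*$,
which must therefore be all of it.
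\end{proof}

\begin{proposition}[Cubes are small]\label{prop:cube}
If $\F(X)$ contains a $k$-cube, then $2^k\leq D$.
\end{proposition}

\begin{proof}
Renumber the coordinates of the cube as $1,\ldots,k$.  For each $j\leq k$,
call its two letters $U_j$ and $U_j'$, ordered so that
$U_j\not\subseteq U_j'$.  For every $J\subseteq\{1,\ldots,k\}$ there is
$P_J\in\F(X)$ with
\[
 W_j(P_J)=U_j'\quad(j\in J),\qquad W_j(P_J)=U_j\quad(j\leq k,\ j\notin J).
\]
Choose $v_j\in U_j\setminus U_j'$.  By Lemma~\ref{lem:forms}, there is
$\phi_j:X\to S_j$ with
\begin{equation}\label{eq:choice}
 \tau(v_j\phi_j)=1,\qquad\tau(v\phi_j)=0\quad(v\in U_j').
\end{equation}
For $I\subseteq\{1,\ldots,k\}$, let $x_I\in A$ be the convolution of the
morphisms $v_j\phi_j$, $j\in I$, in increasing order of $j$.  Here
$x_\emptyset=e\epsilon$.  We show that the $2^k$ elements $x_I$ are linearly
independent.

For $J=\{j_1<\cdots<j_s\}$, put
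\[
 \Pi_J:=b_{P_{\{j_1,\ldots,j_s\}}}\circ\cdots\circ
 b_{P_{\{j_1,j_2\}}}\circ b_{P_{\{j_1\}}},\qquad\Pi_\emptyset:=\id.
\]
We claim that $\Pi_Jx_I$ is the ordered convolution of morphisms
$w_j\phi_j$, $j\in I$, where $w_j=v_j$ for $j\notin J$ and $w_j\in U_j'$ for
$j\in J$.  This is clear for $I=\emptyset$, since every $b_P$ fixes $e$,
and it is clear for $J=\emptyset$.

Suppose the claim holds for $J\setminus\{j_s\}$.  Every factor with index
$j\neq j_s$ then lands in $P_J$: its vector lies in $U_j'$ if $j\in J$, and
in $U_j$ otherwise.  Apply Lemma~\ref{lem:convolution}(iii) with $P=P_J$.
If $j_s\notin I$, composing with $b_{P_J}$ changes nothing.  If $j_s\in I$,
it only replaces $v_{j_s}$ by $b_{P_J}v_{j_s}\in U_{j_s}'$.  This proves the
claim.

Since $\tau$ is multiplicative for convolution, \eqref{eq:choice} now gives
\[
 \tau(\Pi_Jx_I)=
 \begin{cases}1&\text{if }I\cap J=\emptyset,\\0&\text{otherwise.}\end{cases}
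\]
This matrix is the $k$-th tensor power of
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so it is
invertible over every field.  Hence the $x_I$ are linearly independent in
$A$.
\end{proof}

\subsection{The effective bound}

\begin{theorem}[Semisimple tensor categories]\label{thm:semisimple}
Let $X$ be a connected Frobenius algebra in a semisimple tensor category.
Then $N_F(X)\leq(D+1)^{(2\nu+1)\log_2D}$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:alphabet} and~\ref{prop:cube},
Lemma~\ref{lem:natarajan} applies with $q=(D+1)^\nu$ and
$k=\lfloor\log_2D\rfloor$.  Finally,
$1+h\binom q2\leq Dq^2\leq(D+1)^{2\nu+1}$.
\end{proof}

\section{Application to Hopf algebras and subfactors}\label{sec:applications}

\begin{corollary}[Semisimple Hopf algebras]\label{cor:hopf}
Let $H$ be a semisimple Hopf algebra over $\CC$ of dimension $N$.  The
number of its left coideal subalgebras is at most $N^{3N^{1/3}+6}$.
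\end{corollary}

\begin{proof}
We use results of Ghosh--Palcoux \cite{GP}, as stated in
\cite[Theorem~9.1]{AGP}.  The category $\Corep(H)$ is positive, the regular
comodule $H$ is a connected Frobenius algebra in it, and its Frobenius
subalgebras are exactly the left coideal subalgebras.  Its endomorphism
algebra has dimension $N$ \cite[Lemma~9.4]{AGP}.  Thus $r+1\leq N$, and
Theorem~\ref{thm:positive} applies.
\end{proof}

\begin{remark}[Subfactors]
Let $N\subseteq M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of
finite index $I$.  By \cite[\S10]{AGP}, its intermediate subfactors give
distinct Frobenius subalgebras of a connected Frobenius algebra in a
unitary, hence positive, tensor category, with $D\leq I$.  So there are at
most $I^{3I^{1/3}+6}$ of them.  This deduction uses nothing about unitarity
beyond positivity of dimensions.
\end{remark}

\section{Scope, sharpness, and open directions}\label{sec:scope}

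\subsection{Comparison with earlier bounds}

B\'ezout's inequality in \cite{AGP} uses only the degree of the exchange
equations and the number of unknowns.  The angle method of \cite{BDLR} uses
a constant separation between unit vectors, and bounds on spherical codes
improve only the base of the resulting exponential
\cite[\S10.6]{AGP}.  The additional input in
Proposition~\ref{prop:antichain} is integrality.  Nearby subalgebras can
occur at only a few values of $\ell$, and a polynomial removes these values
exactly.

When $N'\cap M_1$ is abelian, a quasi-polynomial estimate for subfactors is
due to \cite{BDLR}.  The case $\nu=1$ of Theorem~\ref{thm:semisimple} is a
counterpart in terms of $D$, valid in every characteristic.  The bound of
\cite{AGP} retains the advantage of holding in every Hom-finite monoidal
category, and for nonconnected algebras.

\subsection{Where each assumption enters}

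Connectedness is used in \S\ref{sec:convolution}, where it makes $\tau$
scalar-valued and gives Landau's identity.  Positivity is used for the
nonvanishing in \eqref{eq:trace} and for the inequality $\ell\leq t$.  In
\S\ref{sec:semisimple}, semisimplicity provides the coordinates $W_i(P)$ and
Lemma~\ref{lem:forms}.  Separability is needed there only for the diagonal
entries in Proposition~\ref{prop:alphabet}.  Neither proof assumes that the
Frobenius subalgebras form a lattice.

\subsection{Sharpness}

\begin{example}[Elementary abelian groups]
Let $\operatorname{char}\kk\neq2$ and $G=(\mathbb Z/2)^n$, and let
$X=\kk[G]$ in the category of $G$-graded vector spaces.  Then $D=2^n$ and
$\nu=1$.  Every subgroup gives a separable Frobenius subalgebra, so
$N_F(X)\geq2^{\lfloor n^2/4\rfloor}$.  Thus, for bounded $\nu$, the exponent
in Theorem~\ref{thm:semisimple} has the right order.  The $n$ coordinate
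vectors of $G$ give an $n$-cube, so Proposition~\ref{prop:cube} is attained.
\end{example}

\begin{example}[Nonconnected algebras]\label{ex:bell}
Let $X=\CC^n$ in the category of vector spaces, with the sum of the
coordinates as counit.  Then $r_X=\binom n2$, and inner conjugation is
trivial.  Every partition of $\{1,\ldots,n\}$ gives a separable Frobenius
subalgebra.  The logarithm of their number is therefore of order at least
$r_X^{1/2}\log r_X$.  So Theorem~\ref{thm:positive} does not extend to
inner-conjugacy classes in nonconnected algebras.
\end{example}

\subsection{Further questions}

\begin{enumerate}[label=\textup{\arabic*.}]
 \item Is $N_F(X)\leq D^{O(\log D)}$ for connected $X$ in every semisimple
 tensor category?  By Proposition~\ref{prop:cube} and
 Lemma~\ref{lem:natarajan}, a quasi-polynomial bound for each single set
 $\Sigma_i$ would already give a quasi-polynomial bound for $N_F(X)$.
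 \item Is the number of inner-conjugacy classes subexponential in $r_X$ for
 nonconnected algebras in positive tensor categories?
 \item Does a subexponential bound hold for connected algebras in tensor
 categories that are neither positive nor semisimple?
\end{enumerate}

\end{document}
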